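\documentclass[aps,amssymb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quark anomalous magnetic moment in chiral restoration and deconfinement:\\
absence of first order transitions and the range of inverse catalysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean field ground state of the Pauli-Villars regularized Polyakov-extended Nambu--Jona-Lasinio model with a constant quark anomalous magnetic moment (AMM) is studied analytically, keeping all Landau levels and the pion field. We prove that the thermodynamic potential is strictly convex in suitable variables, for any magnetic field, nonzero AMM and current quark mass $m_0$, at all temperatures up to $1$ MeV below the pure gauge transition. The first order transitions reported for this model therefore do not occur. In the chiral limit the solutions on which inverse catalysis was found are saddle points, and at weak field the AMM raises the crossover temperature. For small $m_0>0$ inverse catalysis does occur, with a threshold AMM of order $m_0^{1/3}$. The crossover temperature exceeds the zero field chiral critical temperature by an amount proportional to $|1-B^2/B_*^2|^{2/3}$, with an explicit field $B_*$. Around $B_*$ the low temperature phase contains a neutral pion condensate.
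\end{abstract}

\maketitle

Strong magnetic fields are present in noncentral heavy ion collisions and in magnetars, and they modify both the chiral and the deconfinement transition of quantum chromodynamics (QCD)~\cite{reviews}. Lattice simulations find that the two crossover temperatures fall as the field grows~\cite{lattice}. This inverse magnetic catalysis is opposite to the prediction of the simplest mean field models.

One proposed explanation is the anomalous magnetic moment (AMM) of quarks, which shifts the mass of the lowest Landau level~\cite{sadooghi,chaudhuri,wang}. Mei and Mao~\cite{meimao} studied it numerically in the chiral limit of a Pauli-Villars regularized Polyakov-extended Nambu--Jona-Lasinio (PNJL) model. They reported first order transitions, with a critical temperature that decreases with the AMM and, above a threshold AMM, with the field. The work was extended to finite density in Ref.~\cite{mao}. Similar jumps led Kawaguchi and Huang to reject a constant AMM~\cite{kawaguchi}. Tavares {\it et al.}~\cite{tavares} traced them to mass dependent divergent terms, which are absent in the approximate scheme of Ref.~\cite{farias}. In studies of mesons, the AMM was found to drive the neutral pion mass to zero~\cite{xu}, and pion condensation was suggested~\cite{chao}. Most recently, Ouyang, Ding and Wang~\cite{ouyang} obtained a negative pion curvature for a condensate dependent AMM with a bare pion vertex, and left the equilibrium phase undetermined.

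In this paper we determine the ground state of the model of Ref.~\cite{meimao}, allowing also for a current mass, with no change of regularization and no term dropped. The main result is a convexity property which excludes first order transitions and metastable states at any field strength. We then show that the chiral limit solutions of Ref.~\cite{meimao} are unstable, and derive the law of inverse catalysis that holds in the true ground state. Convexity in the squared Hamiltonian was used for the Peierls problem by Kennedy and Lieb~\cite{kennedy}. To our knowledge its application to the AMM and its extension to the Polyakov loop are new.

At zero chemical potential the two-flavor model is
\begin{align}
{\cal L}={}&\bar\psi\Big(i\gamma^\mu D_\mu-m_0+\frac12\kappa Q\sigma^{\mu\nu}F_{\mu\nu}\Big)\psi\nonumber\\
&+\frac G2\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\right]-{\cal U}(\Phi).
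\end{align}
Here $Q={\rm diag}(2e/3,-e/3)$, the AMM $\kappa={\rm diag}(\kappa_u,\kappa_d)$ is constant, and $D_\mu$ contains a uniform field $B$ along $z$ and a constant temporal gluon field. The Polyakov line has eigenvalues $e^{i\varphi_c}$ with $\varphi_c=0,\pm\varphi$, so that
\begin{equation}
\Phi=(1+2a)/3,\qquad a=\cos\varphi,\qquad 0\le\varphi\le\pi .
\end{equation}

For real $\Phi$, the Polyakov potential of Refs.~\cite{ratti,meimao} reads
\begin{gather}
{\cal U}/T^4=\tfrac12\beta\Phi^2-\tfrac14\Phi^3+\tfrac{15}{8}\Phi^4,\label{U}\\
\beta=7.44t^3-2.625t^2+1.95t-6.75,\nonumber
\end{gather}
with $t=T_0/T$ and $T_0=270$ MeV. The coefficient $\beta$ decreases with $T$ and exceeds $0.085$ for $T\le269$ MeV. In this range ${\cal U}'=\partial{\cal U}/\partial\Phi$ has the sign of $\Phi$.

In mean field approximation we keep a quark mass $m$ of either sign and a neutral pion field $\pi_0$. The Dirac Hamiltonian is a sum of three anticommuting terms,
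\begin{align}
H&=\gamma^0\gamma^3p_z+i\gamma^0\gamma_5\tau_3\pi_0+H_\perp,\nonumber\\
H_\perp&=\gamma^0(\boldsymbol\gamma_\perp\!\cdot\boldsymbol\Pi_\perp+m)-\kappa QB\gamma^0\Sigma_3,
\end{align}
where $\boldsymbol\Pi$ is the kinetic momentum and $\Sigma_3=i\gamma^1\gamma^2$. For flavor $f$ put $h_f=|Q_fB|$, $z_f=\kappa_fh_f$ and $M_n=\sqrt{m^2+2nh_f}$. The two terms of $H_\perp$ commute, which gives $H_\perp^2=(M_n\pm z_f)^2$ for $n\ge1$. In the lowest level $H_\perp=\gamma^0(m-z_f)$. The squared energies are thus $p_z^2+x$, with
\begin{align}
x_0&=y+z_f^2-2z_fm,\qquad y\equiv m^2+\pi_0^2,\nonumber\\
x_{n\pm}&=y+z_f^2+2nh_f\pm2z_fM_n .\label{levels}
\end{align}
The spectrum in Ref.~\cite{meimao} has $\pi_0=0$ and $\sqrt{m^2}$ in place of $m$ in the lowest level. This amounts to restricting the fields to the half line $\pi_0=0$, $m\ge0$.

The thermodynamic potential is
\begin{align}
\Omega={}&{\cal U}+\frac{y-2m_0m+m_0^2}{2G}\nonumber\\
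&+\sum_fh_f\Big[F(x_0,a)+\sum_{n\ge1,\pm}F(x_{n\pm},a)\Big],\label{Omega}\\
F={}&-T\!\int\!\frac{dp_z}{4\pi^2}\sum_{i,c}c_i\ln\Big(2\cosh\frac{E_i}T+2\cos\varphi_c\Big).\label{F}
\end{align}
The Pauli-Villars energies are $E_i^2=p_z^2+x+i\Lambda^2$ for $i=0,\dots,3$, with $c_i=(1,-3,3,-1)$ and $\Lambda=1127$ MeV. As in Refs.~\cite{meimao,mao}, the regulator acts on both the vacuum and the thermal part. Writing $\partial F/\partial x$ as a Matsubara sum and exponentiating the denominators, we have
\begin{equation}
F=\frac1{8\pi^2}\int_0^\infty\frac{ds}{s^2}\,R\,\Theta\,e^{-sx},\qquad R=(1-e^{-s\Lambda^2})^3,\label{proper}
\end{equation}
where $\Theta=2\theta(s,a)+\theta(s,1)$. In units $T=1$, with $\tau=1/4s$ and $\omega$ running over the odd multiples of $\pi$,
\begin{align}
\theta&=\sqrt{4\pi s}\sum_\omega e^{-s(\omega+\varphi)^2}
=\sum_{k\in\mathbb Z}(-1)^ke^{-k^2\tau}\cos k\varphi\nonumber\\
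&=\prod_{j=1,3,\dots}\big(1-e^{-(j+1)\tau}\big)\,2e^{-j\tau}(\cosh j\tau-a).\label{theta}
\end{align}
The three forms are related by Poisson summation and Jacobi's triple product. We denote partial derivatives by subscripts. Since $\theta>0$ and $\theta_a<0$, we have $F>0$, $F_x<0$, $F_{xx}>0$ and $F_a<0$. For $T\le269$ MeV, $\Omega$ then decreases with $\Phi$ wherever $\Phi\le0$. We may therefore take $0\le\Phi\le1$ and use $u={\cal U}(\Phi)$ as a coordinate.

We first discuss the order of the transitions.

{\it (I) Let $B\ne0$, $\kappa\neq0$, $G>0$ and $m_0$ be arbitrary, and let $0<T\le269$ MeV. Then $\Omega$ is a strictly convex function of $(m,y,u)$ on the convex set $y\ge m^2$, $0\le u\le{\cal U}(1)$. It has exactly one local minimum, up to the sign of $\pi_0$. The values of $m$, $|\pi_0|$ and $\Phi$ at this minimum are continuous in $T$, $B$, $\kappa$ and $m_0$. At fixed $\Phi$, and in particular in the NJL model, the same holds at every temperature.}

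The proof rests on the following inequality for a single level. For $x\ge0$ and $0<\Phi\le1$,
\begin{equation}
F_{xa}^2<F_{xx}\Big(F_{aa}+\frac{2\,{\cal U}''}{3\,{\cal U}'}\,|F_a|\Big).\label{key}
\end{equation}
By the chain rule, this says that the Hessian of $F$ in the variables $(x,u)$ is positive definite.

Assume Eq.~(\ref{key}) and differentiate $\Omega$ twice along a straight line with direction $(\dot m,\dot y,\dot u)$. The first line of Eq.~(\ref{Omega}) is linear and drops out. Each level contributes $h_f$ times the Hessian of $F$ evaluated on $(\dot x,\dot u)$. The level $x_0$ is linear in $(m,y)$, while each pair $x_{n\pm}$ contributes in addition
\begin{equation}
\frac{4nh_f^2}{M_n^3}\,\dot m^2\,z_f\left[F_x(x_{n+})-F_x(x_{n-})\right]\ge0,
\end{equation}
where the sign follows from $F_{xx}>0$. The total can vanish only if $\dot u=0$ and every $\dot x=0$. Then $\dot x_{n+}+\dot x_{n-}=0$ gives $\dot y=0$, and $\dot x_0=0$ for a flavor with $z_f\neq0$ gives $\dot m=0$. This proves strict convexity. At fixed $\Phi$ only $F_{xx}>0$ is needed.

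Since $F>0$, the potential grows at large $y$, locally uniformly in the parameters, so a minimum exists. The map $(m,|\pi_0|,\Phi)\mapsto(m,y,u)$ is a homeomorphism, so there is no other local minimum. When the parameters converge, any limit point of the minimizers minimizes the limiting potential, and uniqueness gives continuity.

It remains to prove Eq.~(\ref{key}). We set $T=1$, write $\ell=\Lambda/T$ and omit the factor $1/8\pi^2$. The product in Eq.~(\ref{theta}) gives
\begin{gather}
\theta_a=-\theta S_1,\qquad\theta_{aa}=\theta(S_1^2-S_2)\ge0,\\
S_k=\sum_{j=1,3,\dots}(\cosh j\tau-a)^{-k}.\nonumber
\end{gather}

Consider first $\Phi\le1/2$. The Cauchy-Schwarz inequality, together with $2\theta<\Theta$ and $S_2<S_1/(1-a)$, yields
\begin{equation}
\frac{F_{xa}^2}{F_{xx}}<\int\frac{ds}{s^2}\,2R\,\theta S_1^2e^{-sx}<F_{aa}+\frac{|F_a|}{1-a}.
\end{equation}
As $1-a=3(1-\Phi)/2$, it suffices that $(1-\Phi){\cal U}''\ge{\cal U}'$. The difference of the two sides is
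\begin{equation}
(1-2\Phi)(\beta-1.5\Phi+15\Phi^2)+6.75\Phi^2,
\end{equation}
which is positive because $\beta>0.0375$.

Consider next $\Phi\ge1/2$, where $a\ge1/4$ and $\varphi<1.32$. We drop $F_{aa}\ge0$ and bound
\begin{equation}
K(x)=\frac{F_{xa}}{|F_a|}\cdot\frac{F_{xa}}{F_{xx}} .
\end{equation}
The two factors are averages of $s$ and of $(2\theta/\Theta)(S_1/s)$, with positive weights that depend on $x$ only through $e^{-sx}$. Such an average decreases with $x$ if the averaged function increases with $s$. The ratio $2\theta/\Theta$ does increase, by the product formula. For $S_1/s=4\tau S_1$, summing geometric series gives
\begin{equation}
\tau S_1\sin\varphi=\sum_{k\ge1}\frac{\sin k\varphi}{k}\frac{k\tau}{\sinh k\tau}=\int d\nu(\xi)\,w(\tau^2\xi),
\end{equation}
where $w(\sigma)=\sum_{k\ge1}e^{-k^2\sigma}\sin(k\varphi)/k$. Here we used $p/\sinh p=\prod_{n\ge1}(1+p^2/n^2\pi^2)^{-1}=\int d\nu\,e^{-\xi p^2}$, in which $\nu$ is a convolution of exponential distributions on $\xi>0$. Now $2w'(\sigma)=\partial_\varphi\sum_{k\in\mathbb Z}e^{-k^2\sigma}\cos k\varphi\le0$, by the triple product with $a\to-a$. Hence $\tau S_1$ increases with $s$, the case $\varphi=0$ following by continuity. We conclude that $K(x)\le K(0)$.

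Let $P$, $N$ and $X$ be the values of $|F_a|$, $F_{xa}$ and $F_{xx}$ at $x=0$ with $R$ replaced by $1$. From Eqs.~(\ref{F}) and (\ref{theta}), with $v=\varphi^2/\omega^2$,
\begin{align}
P&=\int\frac{4\,dp_z}{\cosh p_z+a}=\frac{8\varphi}{\sin\varphi},\nonumber\\
N&=\frac{16\pi\varphi}{\sin\varphi}\sum_{\omega>0}\frac{1}{\omega^3(1-v)^2},\\
X&=\sum_{c,\omega}\frac\pi{|\omega+\varphi_c|^3}=\pi\sum_{\omega>0}\frac{6-8v^3+2v^4}{\omega^3(1-v)^4}.\nonumber
\end{align}
The last numerator exceeds $5.95$, because $v<0.177$. The Cauchy-Schwarz inequality and $\sum_{\omega>0}\omega^{-3}=7\zeta(3)/8\pi^3$ then give
\begin{equation}
\frac{N^2}{PX}\le\frac{28\zeta(3)}{5.95\pi^2}\frac\varphi{\sin\varphi}\le\frac{0.5732}{\sqrt\Phi}.
\end{equation}
The second step uses the Taylor bound $\sin^2\varphi/\varphi^2-\Phi\ge\varphi^4(1/60-\varphi^2/315)\ge0$.

We now restore the regulator at $x=0$. First, $R\le1$ gives $F_{xa}\le N$. Second, $R\ge1-3e^{-s\ell^2}$ gives
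\begin{equation}
|F_a|\ge P-24\!\int\! dp_z\,e^{-\sqrt{p_z^2+\ell^2}}=P-48\ell K_1(\ell),
\end{equation}
where $K_1$ is the modified Bessel function and $P\ge8$. Third, $\theta_\tau=\theta_{\varphi\varphi}=(1-a^2)\theta_{aa}-a\theta_a\ge0$ and $\theta\to1$ as $\tau\to\infty$, so $\Theta\le3$. Therefore $F_{xx}\ge X-3\int ds\,(1-R)=X-5.5/\ell^2$, where $X\ge X|_{\varphi=0}=21\zeta(3)/4\pi^2$. Together these bounds give
\begin{equation}
K\le\frac{0.5732}{C\sqrt\Phi},\quad C=\Big(1-\frac{8.61}{\ell^2}\Big)\big(1-6\ell K_1(\ell)\big).\label{Kbound}
\end{equation}
Both factors of $C$ are positive for $T\le269$ MeV.

For the other side of Eq.~(\ref{key}), put $q=7.5\Phi^2-0.75\Phi\ge6\Phi^2$. Then
\begin{equation}
\frac{\Phi\,{\cal U}''}{{\cal U}'}\ge\frac{\beta+3q}{\beta+q}\ge\frac{\beta+18\Phi^2}{\beta+6\Phi^2}\equiv\Gamma(\Phi).
\end{equation}
The derivative $d\ln\Gamma/d\ln\Phi$ is at most $2/(2+\sqrt3)<0.54$, so $\Gamma(\Phi)\ge\Phi^{0.54}\Gamma(1)$. Since $\Phi^{0.04}>0.972$, we obtain
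\begin{equation}
\frac{2\,{\cal U}''}{3\,{\cal U}'}\ge\frac{0.648\,\Gamma(1)}{\sqrt\Phi}.
\end{equation}
Comparison with Eq.~(\ref{Kbound}) shows that $C\,\Gamma(1)\ge0.885$ is sufficient. Now $C$ decreases with $T$ and $\Gamma(1)$ increases, so this condition needs to be checked only with the endpoint values in Table~\ref{tab}. This completes the proof of (I).

\begin{table}[t]
\caption{Lower bounds on $C$ at the upper end and on $\Gamma(1)$ at the lower end of each temperature interval. They follow by substitution, using $K_1(\ell)\le\sqrt{\pi/2\ell}\,e^{-\ell}(1+3/8\ell)$, and are rounded down.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$T$ (MeV)&$C$&$\Gamma(1)$&$C\,\Gamma(1)$\\ \hline
0--120&0.90&1.00&0.90\\
120--170&0.78&1.15&0.89\\
170--210&0.63&1.46&0.91\\
210--245&0.48&1.90&0.91\\
245--269&0.37&2.46&0.91
\end{tabular}
\end{ruledtabular}
\end{table}

The temperature interval in (I) cannot be extended through $T_0$. For $m_0\to\infty$ the quarks decouple, and the first order transition of ${\cal U}$ itself, at $\beta=1/60$ just below $T_0$, survives.

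The restriction to uniform neutral condensates loses nothing.

{\it (II) At any $T$ and constant $\Phi$, no smooth static configuration $m({\bf r})$, $\vec\pi({\bf r})$ that is periodic up to gauge transformations has a lower potential than the best uniform configuration $(m,\pi_0)$.}

The quark part of the potential is ${\rm Tr}\,{\cal F}(H^2)$, where Tr is the trace per unit volume and ${\cal F}(E^2)=\int ds\,R\,\Theta\,e^{-sE^2}/(4\sqrt\pi s^{3/2})$ is convex. With $H_0=H|_{m=\vec\pi=0}$ and $y=m^2+\vec\pi^2$,
\begin{equation}
H^2=H_0^2+y({\bf r})-2m({\bf r})\kappa QB\Sigma_3+W({\bf r}).
\end{equation}
The matrix function $W$ consists of terms linear in $\nabla m$ and $\nabla\pi_0$ with constant coefficients, and of terms off-diagonal in flavor. The spatial averages obey $\bar y\ge\bar m^2$, so they are realized by a uniform neutral configuration, whose Hamiltonian we call $\bar H$. Klein's inequality for convex functions states that
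\begin{equation}
{\rm Tr}\big[{\cal F}(H^2)-{\cal F}(\bar H^2)\big]\ge{\rm Tr}\big[{\cal F}'(\bar H^2)(H^2-\bar H^2)\big].
\end{equation}
At coincident points the kernel of ${\cal F}'(\bar H^2)$ is constant and flavor diagonal. The flavor diagonal part of $H^2-\bar H^2$ has zero average, so the right side vanishes. The remaining terms of $\Omega$ are linear in $(m,y)$ and are unchanged by averaging. This proves (II).

We next locate the minimum. From here on $\kappa_u,\kappa_d\ge0$, not both zero, as in Ref.~\cite{meimao}.

{\it (III) Let $m_0=0$ and $B\neq0$. At every temperature, $m=0$ does not solve the gap equations, and every solution with $m>0$ is unstable in the $\pi_0$ direction. The ground state has $m<0$.}

With $\Omega$ regarded as a function of $(m,y,\Phi)$, the gap equations for $m$ and $\pi_0$ are
\begin{equation}
\Omega_m+2m\Omega_y=0,\qquad\pi_0\Omega_y=0.\label{gap}
\end{equation}
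Here $\Omega_m=D-m_0/G$, and
\begin{equation}
D=\sum_f2h_fz_f\Big[|F_x(x_0)|+m\sum_{n\ge1}\frac{F_x(x_{n+})-F_x(x_{n-})}{M_n}\Big]
\end{equation}
is strictly positive for $m\ge0$. For $m_0=0$ the first equation thus excludes $m=0$, and for $m>0$ it requires $\Omega_y<0$. The second then gives $\pi_0=0$, and $\partial^2\Omega/\partial\pi_0^2=2\Omega_y=-D/m<0$. This proves (III).

The AMM breaks chiral symmetry explicitly. In the chiral limit the condensate aligns with it, so that the lowest level has mass $|m|+z_f$ and not $|m|-z_f$. On the half line $\pi_0=0$, $m\ge0$, the slope $D>0$ makes the endpoint $m=0$ a local minimum at all temperatures. The massive branch can reach it only by a jump, which explains the first order transition of Ref.~\cite{meimao}.

A current mass competes with the AMM. At fixed $B$ and $T\le269$ MeV, $m$ is negative for $m_0=0$ and positive for large $m_0$, so by (I) it passes continuously through zero. Suppose that $\Omega_y<0$ at $m=y=0$, with $\Phi$ minimized there. This condition does not involve $m_0$, and it prevents the origin from being the ground state. Then $\pi_0\ne0$ on an open interval of positive $m_0$, and parity is spontaneously broken. The mechanism is that of the Aoki phase of Wilson fermions~\cite{aoki}. Of the two scenarios of Sharpe and Singleton~\cite{sharpe}, convexity always selects the one with a condensate.

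The phase diagram becomes explicit for small $m_0$ and $B$. Define
\begin{gather}
\epsilon=\tfrac59(eB)^2,\qquad k_n=\tfrac15(4\kappa_u^n+\kappa_d^n),\nonumber\\
I_n=\frac1{8\pi^2}\int_0^\infty ds\,s^{n-3}R\,\Theta\,e^{-sy}.
\end{gather}
For one flavor let $g(\xi)=\sum_\pm F(y+z^2+\xi\pm2z\sqrt{m^2+\xi})$. Its contribution to Eq.~(\ref{Omega}) is the trapezoidal sum $h[g(0)/2+\sum_{n\ge1}g(2nh)]$ plus a term odd in $m$, equal to $2hzmI_2+O(h^4)$. By the Euler-Maclaurin formula the sum is $\frac12\int_0^\infty g\,d\xi+h^2I_2/3+O(h^4)$. Expanding in $z$ gives $\frac12\int g\,d\xi=I_0+z^2(I_1+2m^2I_2)+O(z^4)$. Up to a constant,
\begin{align}
\Omega={}&V-\frac{m_0m}G+\epsilon\left[J+2I_2(k_1m+k_2m^2)\right]+O(\epsilon^2),\nonumber\\
V={}&{\cal U}+\frac y{2G}+2I_0,\qquad J=\frac{I_2}3+k_2I_1.\label{weak}
\end{align}
These terms agree with the small proper time expansion of Ref.~\cite{tavares}. For $T>0$, $F$ is smooth on $x\ge0$ and its $k$th derivative falls as $x^{-2-k}$. The expansion is therefore locally uniform and may be differentiated.

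The zero field potential $V$ is strictly convex in $(y,u)$, by Eq.~(\ref{key}) and $I_0=\int_y^\infty F\,dx$. Let $y=\rho^2(T)$ at its minimum. Our only further assumption is the usual one on this zero field model: $\rho$ vanishes at some $T_c<269$ MeV, where $\Phi<1$ and $A\equiv2\,dV_y/dT>0$ along the solution with $y=0$. Evaluating $I_2$ at the minimum of $V$, we define $B_*(T)$ by
\begin{equation}
(eB_*)^2=\frac{9\,m_0}{10\,Gk_1I_2}.\label{Bstar}
\end{equation}
At $T_c$ we also define
\begin{align}
\lambda&=2\big(V_{yy}-V_{y\Phi}^2/V_{\Phi\Phi}\big)>0,\nonumber\\
t_B&=-\frac2A\big(J_y-V_{y\Phi}J_\Phi/V_{\Phi\Phi}+2k_2I_2\big).
\end{align}
The crossover temperature $T_{pc}$ is the position of the peak of $\partial m/\partial m_0$ near $T_c$.

{\it (IV) Let $m_0\to0^+$ at fixed $r=B^2/B_*^2$. For fixed $T<T_c$, the ground state has $\pi_0\ne0$ if
\begin{equation}
|1/r-1|<2k_2\rho/k_1,\label{band}
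\end{equation}
and $\pi_0=0$ if the opposite strict inequality holds. With $B_*=B_*(T_c)$ and $r\ne1$,
\begin{gather}
T_{pc}=T_c+\Delta\left|1-\frac{B^2}{B_*^2}\right|^{2/3}+t_B\epsilon+O(m_0^{4/3}),\label{Tpc}\\
\Delta=\frac3A\Big(\frac{\lambda m_0^2}{16G^2}\Big)^{1/3}.\nonumber
\end{gather}
For $m_0=0$ and $B\to0$, instead,
\begin{equation}
T_{pc}=T_c+\frac3A\Big(\frac{\lambda I_2^2}4\Big)^{1/3}(k_1\epsilon)^{2/3}+O(\epsilon).\label{Tchiral}
\end{equation}}

For $T<T_c$, the pair $(y,\Phi)$ tends to the minimum of $V$. By Eq.~(\ref{weak}), $\Omega_m/\epsilon$ then tends to $2I_2[2k_2m-k_1(1/r-1)]$, uniformly in $m$. If Eq.~(\ref{band}) holds, this function changes sign inside $(-\rho,\rho)$. The minimum over $m^2\le y$ is then interior, and $\pi_0\ne0$. In the opposite case $\Omega_m$ has no zero, and the minimum lies at $m^2=y$.

Near $T_c$ put $j=m_0/G-2k_1I_2\epsilon$ and $\eta=|j|^{1/3}$. In both limits considered, $\epsilon=O(\eta^3)$. The minimum tends to $y=0$, so $\Omega_m=-j\,[1+o(1)]\ne0$, and Eq.~(\ref{gap}) forces $\pi_0=0$. We eliminate $\Phi$ by the implicit function theorem, using $V_{\Phi\Phi}>0$. For $T-T_c=O(\eta^2)$ and $m=O(\eta)$ the gap equation becomes
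\begin{equation}
\alpha m+\lambda m^3=j+O(\eta^5),\quad\alpha=A(T-T_c-t_B\epsilon).
\end{equation}
Without the remainder, the inverse susceptibility is proportional to $\alpha+3\lambda m^2=j/m+2\lambda m^2$. On the stable branch $jm>0$ it has a nondegenerate minimum at $m^3=j/4\lambda$, where $\alpha=3(\lambda j^2/16)^{1/3}$. In the variables $m/\eta$ and $\alpha/\eta^2$ the remainder is a smooth perturbation of order $\eta^2$, so it moves the peak by $O(\eta^4)$. Inserting $j=(m_0/G)(1-r)$ or $j=-2k_1I_2\epsilon$ completes the proof of (IV).

Equation~(\ref{Tchiral}) reverses the conclusion of Ref.~\cite{meimao} at weak field: in the chiral limit the AMM is a catalyst. Equation~(\ref{Tpc}) shows that inverse catalysis arises when the AMM partly cancels the current mass. At leading order $T_{pc}$ decreases with both $k_1$ and $B$ for $B<B_*$, and increases with both for $B>B_*$. The total decrease is limited to $\Delta$, the amount by which the current mass had raised the zero field crossover. The rescaled remainder is also smooth in $\epsilon/m_0$, uniformly for bounded $\kappa$, so the initial slope is
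\begin{equation}
\frac{dT_{pc}}{d\epsilon}\Big|_{B=0}=t_B-\frac{4GI_2\Delta}{3m_0}\,k_1+O(m_0^{1/3}).
\end{equation}
If the model without AMM shows magnetic catalysis, $t_B^0\equiv t_B|_{\kappa=0}>0$, the threshold for inverse magnetic catalysis is
\begin{equation}
k_1^{(c)}\simeq\frac{3t_B^0m_0}{4GI_2\Delta}\propto m_0^{1/3}.
\end{equation}
Any positive AMM therefore suffices when $m_0$ is small enough but nonzero.

The scale of $B_*$ can be estimated at $T=0$. The standard relations $f_\pi^2=2\rho^2I_2$ and $f_\pi^2m_\pi^2=m_0\rho/G$ turn Eq.~(\ref{Bstar}) into
\begin{equation}
eB_*=3m_\pi\sqrt{\rho/5k_1},
\end{equation}
in which the cutoff no longer appears. The parameters of Ref.~\cite{meimao} give $\rho\simeq0.22$ GeV, and its two AMM sets have $k_1=0.024$ and $0.30$ GeV$^{-1}$. With $m_\pi=134$ MeV we find $eB_*\simeq0.55$ and $0.15$ GeV$^2$. These are only leading order estimates, since such fields are not small compared with $\rho^2$. Lattice QCD finds a massive neutral pion at much larger fields~\cite{ding}, so a constant AMM can describe QCD at most below the onset of the condensate.

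In summary, the Pauli-Villars regularized PNJL model with a constant AMM has a unique mean field ground state, up to parity, for all $T\le269$ MeV. Neither the quark mass nor the Polyakov loop can jump, whatever the field, the AMM and the current mass. In the chiral limit the condensate never vanishes at $B\ne0$, and a weak field raises the crossover temperature. For light massive quarks the AMM produces inverse magnetic catalysis according to Eq.~(\ref{Tpc}). The effect ends at $B_*$, and near this field the low temperature phase breaks parity.

Much of the argument does not depend on the regularization. Result (I) at fixed $\Phi$, and results (II) and (III), use only $R\ge0$ and convergence, so they also hold for a proper time cutoff. At $T=0$, (I) and (III) hold as well for any positive form factor that depends only on $p_z$ and $2nh_f$, because $-\sqrt{p_z^2+x}$ is decreasing and convex. The zero temperature jumps found for a constant AMM in Ref.~\cite{kawaguchi} are therefore not transitions of the ground state either. The proofs do not cover schemes that regularize only the vacuum part at finite temperature, nonzero chemical potential, or an AMM that depends on the condensate.

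\end{document}
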